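\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Criterion}[Theorem]{Criterion}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Riesz basis property: the exact threshold]{Riesz basis property
of Hill operators: the exact threshold in weighted spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-d^2/dx^2+v$ be a Hill operator whose complex potential
$v=\sum_{2\mathbb Z}V(k)e^{ikx}$ satisfies $|V(k)|\le C/\Omega(k)$.
For almost submultiplicative weights $\Omega$, Djakov and Mityagin
gave lower bounds on $|V(\pm2n)|$ under which these two coefficients
determine the Riesz basis property of the root functions and the
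asymptotics of spectral gaps and deviations.

We find all such lower bounds, assuming only that $k\Omega(k)$ is
nondecreasing and that the potentials lie in $H^{-1}$. A bound
$|V(\pm2n)|\ge c\rho_n$, where $\rho_n=O(1/\Omega(2n))$,
$n\in\mathbb N$, guarantees any one of their conclusions, on every
set of indices where it holds, if and only if
$$\sum_{j\ne\pm n}\frac{1}{|n^2-j^2|\,\Omega(n-j)\,\Omega(n+j)}=o(\rho_n).$$
\end{abstract}

\maketitle

\section{Introduction}

Periodic and antiperiodic boundary conditions for the Hill operator
$$Ly=-y''+v(x)y,\quad 0\le x\le\pi,\qquad
v(x)=\sum_{k\in2\mathbb Z}V(k)e^{ikx},$$
are regular but not strictly regular. The eigenvalues come in pairs
$\lambda_n^\pm$ near $n^2$, and for complex $v$ the root functions may
or may not contain a Riesz basis of $L^2([0,\pi])$.

One group of results decides this by comparing $V(2n)$ with $V(-2n)$.
It begins with an assertion of Shkalikov and the papers of Kerimov and
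Mamedov \cite{KeM} and of Dernek and Veliev \cite{DV}. Makin \cite{Ma}
treated periodic potentials in $W_1^s$ with $|V(\pm2n)|\ge cn^{-s-1}$,
for which there is a Riesz basis exactly when
$|V(-2n)|\asymp|V(2n)|$. Shkalikov and Veliev \cite{SV} added
correction terms, the first of which is a Fourier coefficient of the
square of a primitive of $v$; see also \cite{Ki}.

A second group comes from the Fourier method for spectral gaps
\cite{KM,DM06,DM09,Po}. It gives criteria valid for all potentials,
in terms of certain series $\beta_n^\pm$ or of the Dirichlet
eigenvalues $\mu_n$ \cite{DM12,GT}.

Djakov and Mityagin \cite{DM14} joined the two approaches. Suppose that
$|V(k)|\le C/\Omega(k)$, where $\Omega$ is nondecreasing and almost
submultiplicative, i.e., $\Omega(k+m)\le C\Omega(k)\Omega(m)$. Suppose
also that, along a set of indices $\Delta$, the numbers $|V(\pm2n)|$
are much larger than
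\begin{equation}\label{old}
\frac{\log n}{n\,\Omega(2n)},\qquad\text{or, for a narrower class of
weights,}\qquad\frac1{n\,\Omega(2n)}.
\end{equation}
They proved that then $\beta_n^\pm\sim V(\pm2n)$. From this they
deduced the criterion $|V(-2n)|\asymp|V(2n)|$ and asymptotic formulas
for $\lambda_n^+-\lambda_n^-$ and
$\mu_n-\frac12(\lambda_n^++\lambda_n^-)$. They also considered such
weights divided by $|k|^\alpha$, $\alpha<1/2$.

Here we replace these sufficient conditions by one that is necessary
and sufficient, and we drop submultiplicativity and all restrictions
on the growth of $\Omega$ from above. The threshold turns out to be
\begin{equation}\label{new}
\sum_{j\in n+2\mathbb Z,\ j\ne\pm n}
\frac{1}{|n^2-j^2|\,\Omega(n-j)\,\Omega(n+j)}
\end{equation}
(Corollary~\ref{clean}). If the lower bound is specified only on a
subsequence, terms of higher order may matter. Theorem~\ref{main}
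gives the exact answer in that generality. Whenever its condition
fails, all the conclusions fail, and there is a potential without a
Riesz basis of root functions although $|V(-2n)|=|V(2n)|$ on $\Delta$.

In particular, the second threshold in \eqref{old} is exact for every
weight to which it was applied. The first is exact for $\Omega=1$ but
not for $\Omega(k)=\log(e|k|)$. For $\Omega(k)=e^{c|k|}|k|^{-s}$ the
criterion holds for all potentials with $|V(k)|\asymp1/\Omega(k)$ if
and only if $s<1$.

Theorem~\ref{fixed} concerns counterexamples that obey the lower bound
on a whole prescribed set, such as all even $n$. For the gap formula
these exist for every weight. For the Riesz basis criterion we need a
mild regularity assumption, and Example~\ref{exotic} shows that it
cannot be omitted.

Our exactness statements refer to classes defined by the size of the
Fourier coefficients. They do not exclude better thresholds in smaller
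classes where cancellation occurs, as in Makin's theorem with $s=0$.

\section{Preliminaries}

We consider potentials $v=Q'$, where $Q\in L^2_{loc}(\mathbb R)$ is
$\pi$-periodic. The periodic, antiperiodic and Dirichlet operators are
defined with the quasi-derivative $y'-Qy$, as in \cite{DM10}. We write
$V_k=V(2k)$, so that $V_0=0$.

Fix $n\ge2$ and let $\mathbb Z_n=\mathbb Z\setminus\{0,n\}$. For
$m\in\mathbb Z$ put $d(m)=4m(n-m)+z$, and for $m\in\mathbb Z_n$ put
$w(m)=|m(n-m)|^{-1}$. If $|z|\le n$, then on $\mathbb Z_n$
\begin{equation}\label{w}
|d(m)|^{-1}\le w(m)\le\frac2n,\qquad
\sum_{m\in\mathbb Z_n}w(m)=O\Big(\frac{\log n}n\Big).
\end{equation}
An $r$-step \emph{walk} is a sequence of integers $m_0,\dots,m_r$ with
$m_1,\dots,m_{r-1}\in\mathbb Z_n$. Its \emph{contribution} is
$$\frac{V_{m_1-m_0}V_{m_2-m_1}\cdots V_{m_r-m_{r-1}}}
{d(m_1)\cdots d(m_{r-1})}.$$
Let $\beta_n^+(z)$, $\beta_n^-(z)$ and $\alpha_n(z)$ be the sums of
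the contributions of all walks from $0$ to $n$, from $n$ to $0$, and
from $0$ to $0$ (equivalently, from $n$ to $n$). These are the
functionals of \cite{DM09,DM14}, written with the index $m=(n+j)/2$.
Put $R_n^\pm=\beta_n^\pm-V_{\pm n}$. Replacing $v(x)$ by $v(-x)$
interchanges $\beta_n^+$ and $\beta_n^-$.

We use the following two known results.

\begin{Lemma}[\cite{DM10}, {\cite[Lemma 6]{DM09}}]\label{basic}
For large $n$ the disc $|\lambda-n^2|<n/4$ contains exactly one
Dirichlet eigenvalue $\mu_n$ and, counting multiplicity, exactly two
eigenvalues $\lambda_n^\pm$ of the periodic ($n$ even) or antiperiodic
($n$ odd) problem. The zeros of
$$D_n(z)=(z-\alpha_n(z))^2-\beta_n^+(z)\beta_n^-(z)$$
in $|z|<n/4$ are the numbers $z_n^\pm=\lambda_n^\pm-n^2$.
\end{Lemma}

Set $z_n^*=\frac12(z_n^++z_n^-)$, $\gamma_n=z_n^+-z_n^-$ and
$\delta_n=\mu_n-n^2-z_n^*$.

\begin{Criterion}[\cite{DM12}; see {\cite[Section 2]{DM14}}]\label{crit}
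Let $\Delta$ be a set of large indices of the same parity. The
normalized eigenfunctions belonging to $\lambda_n^\pm$, where
$n\in\Delta$ and $\gamma_n\ne0$, form a Riesz basis in their closed
span if and only if $|\beta_n^+(z_n^*)|\asymp|\beta_n^-(z_n^*)|$ for
these $n$. The periodic (antiperiodic) root functions contain a Riesz
basis of $L^2([0,\pi])$ if and only if this condition holds when
$\Delta$ consists of all large even (odd) numbers.
\end{Criterion}

Throughout, $n$ is large. Constants may depend on the weight and on the
ball or potential under consideration, but not on $n$ or $z$. We write
$[\zeta^n]$ for a coefficient of a power series, and $\preceq$ for
coefficientwise inequality.

\section{Weights and weighted spaces}

For a positive even sequence $\Omega$ on $2\mathbb Z\setminus\{0\}$ put
$$A_k=1/\Omega(2k),\qquad a_k=A_k/|k|,\qquad A_0=a_0=0.$$
We call $\Omega$ a \emph{weight} if
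$$a_1\ge a_2\ge\cdots\qquad\text{and}\qquad\sum a_k^2<\infty.$$
The second condition says precisely that the space
$$W_\infty(\Omega)=\{v:\ \|v\|_\Omega=\sup_{k\ne0}|V_k|/A_k<\infty\}$$
lies in $H^{-1}$. Every nondecreasing $\Omega$ is a weight.

Define
$$s_n=\sum_{k=1}^na_k,\qquad\tau_n=\sum_{k>n}a_k^2,\qquad
c_r(n)=\sum_{\substack{k_1+\dots+k_r=n\\k_i\ge1}}a_{k_1}\cdots a_{k_r},$$
and
\begin{equation}\label{Theta}
T_n(t)=\sum_{r\ge2}\frac{t^rc_r(n)}{r!\,n^{r-2}},\qquad
\Theta_n(t)=T_n(t)+\tau_n,\qquad\theta_n=c_2(n)+\tau_n.
\end{equation}
By monotonicity, $a_n=o(n^{-1/2})$, $s_n=o(n^{1/2})$, and
\begin{equation}\label{elem}
na_n^2\le a_ns_n\le2c_2(n),\qquad
\tau_n\le\sum_{k\ge1}a_ka_{n+k}\le a_ns_n+\tau_n.
\end{equation}
Hence $\theta_n\asymp\sum_{k\in\mathbb Z}a_ka_{n-k}$, which is four
times the sum \eqref{new}.

\begin{Lemma}\label{quad}
If $c_2(n)=O(A_n)$ on $\mathbb N$, then $\Theta_n(t)\asymp\theta_n$
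for every $t>0$.
\end{Lemma}

\begin{proof}
For $r\ge2$,
$$c_{r+1}(n)=\sum_mc_2(m)c_{r-1}(n-m)\le C\sum_mma_mc_{r-1}(n-m)
=\frac{Cn}r\,c_r(n).$$
So $c_r(n)\le(Cn)^{r-2}c_2(n)$, and $T_n(t)\asymp c_2(n)$.
\end{proof}

The sum $T_n$ measures the increasing walks, whose role for entire
potentials goes back to \cite{DM03}. For a sequence $U=(U_k)$, let
$F_r[U]$ be the total contribution at $z=0$ of the increasing $r$-step
walks from $0$ to $n$, computed with $V_k=U_k$. Put
$P_n[U]=\sum_{r\ge2}F_r[U]$.

\begin{Lemma}\label{incr}
(a) If $U_k\ge0$ and $u_k=U_k/k$ for $k\ge1$, then
$$4^{1-r}\frac{u^{*r}(n)}{r!\,n^{r-2}}\le F_r[U]\le
\frac{u^{*r}(n)}{r!\,n^{r-2}},$$
where $u^{*r}$ is the convolution power on $\mathbb N$.

(b) If $U_k>0$ for all $k\ge1$ and $U_k=4tA_k$ for $k>K$, then
$P_n[U]\ge c\,T_n(t)$ for some $c>0$.
\end{Lemma}

\begin{proof}
(a) Fix the steps $k_1,\dots,k_r$, and let $S$ be the sum of
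$\prod w(m_i)$ over their $r!$ orderings. We use the classical identity
$$\sum_{\sigma\in\mathfrak S_j}\ \prod_{i=1}^j
\frac1{k_{\sigma(1)}+\dots+k_{\sigma(i)}}=\frac1{k_1\cdots k_j}.$$
Since $w(m)\ge1/(nm)$, it gives $S\ge n^{2-r}/\prod k_i$.

For the upper bound, use $w(m)\le2/(nm)$ if $m\le n/2$ and
$w(m)\le2/(n(n-m))$ if $m>n/2$. Fix the step $k_j$ that passes from
$[0,n/2]$ to $(n/2,n]$, and the set of steps preceding it. The
identity, applied on each side, bounds this part of $S$ by
$(2/n)^{r-1}k_j/\prod k_i$. Summing over $j$ and the $2^{r-1}$ sets
gives $S\le4^{r-1}n^{2-r}/\prod k_i$. Since $1/d(m)=w(m)/4$ at $z=0$,
(a) follows.

(b) Let $X=\frac tn\sum_{k\ge1}a_k\zeta^k$, so that
$T_n(t)=n^2[\zeta^n](e^X-1-X)$. Let $X_0$ be the part of $X$ of degree
at most $K$. Then $X_0^3\preceq Cn^{-2}X$. So the terms of $T_n(t)$
having three or more indices $k_i\le K$ add up to at most
$$n^2[\zeta^n]X_0^3(e^X-1)\le C[\zeta^n]X(e^X-1)\le CT_n(t)/n;$$
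the last step uses that only powers $X^r$ with $r\le n$ contribute.
Each remaining term changes by a bounded factor when $ta_k$ is replaced
by $u_k/4$. Now apply (a).
\end{proof}

We will need to vary $V_{\pm n}$ freely. Let $\mathcal B_n(t)$ be the
set of potentials with $|V_k|\le tA_k$ for $k\ne\pm n$ and
$|V_{\pm n}|\le\sqrt n$. For large $n$ it contains the ball
$\|v\|_\Omega\le t$.

For $m,l\in\mathbb Z_n$ and $p\in\{0,n\}$ put
$\kappa_m=d(m)^{-1/2}$ and
$$M_{ml}=\kappa_mV_{m-l}\kappa_l,\qquad f_p(m)=\kappa_mV_{m-p},\qquad
g_p(m)=V_{p-m}\kappa_m.$$
The walks from $p$ to $p'$ with $r\ge2$ steps contribute
$\langle g_{p'},M^{r-2}f_p\rangle$, the pairing being bilinear. Norms
are taken in $\ell^2(\mathbb Z_n)$, and
$\varepsilon_n=n^{-1/2}\log n$.

\begin{Lemma}\label{norms}
Uniformly for $v\in\mathcal B_n(t)$ and $|z|\le n$, we have
$\|M\|=O(\varepsilon_n)$, while $\|f_p\|^2$ and $\|g_p\|^2$ are both
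$O(\log n)$ and $o(s_n)$. In particular, $\alpha_n$ and $R_n^\pm$ are
$O(\log n)$. If $v,v'\in\mathcal B_n(t)$ differ only in $V_{\pm n}$,
by at most $h$, then
\begin{equation}\label{insens}
R_n^\pm(v;z)-R_n^\pm(v';z)=o(hs_n/n).
\end{equation}
\end{Lemma}

\begin{proof}
The squared Hilbert--Schmidt norm of $M$ is at most
$\sum_k|V_k|^2\sum_mw(m)w(m+k)$. If $|k|>4n$, one of $w(m)$, $w(m+k)$
is at most $8/k^2$. So by \eqref{w}
\begin{equation}\label{HS}
\|M\|^2\le C\frac{\log^2n}{n^2}\max_{|k|\le4n}|V_k|^2
+C\frac{\log n}n\sum_{|k|>4n}\frac{|V_k|^2}{k^2}=O(\varepsilon_n^2).
\end{equation}
Next,
$$\|f_0\|^2\le\frac1n+t^2\sum_{m\in\mathbb Z_n}\frac{|m|a_m^2}{|n-m|}.$$
The part with $|n-m|\ge n/2$ tends to $0$ by dominated convergence.
The rest is $O(na_{\lceil n/2\rceil}^2\log n)$. This is $O(\log n)$,
and it is $o(s_n)$ because $na_{\lceil n/2\rceil}\le2s_n$. The other
three vectors are estimated in the same way.

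Passing from $v$ to $v'$ changes $M$, $f_p$, $g_p$ by $O(h/n)$ in
norm. As $R_n^+=\langle g_n,(1-M)^{-1}f_0\rangle$ and $s_n\ge a_1$,
this gives \eqref{insens}.
\end{proof}

These estimates remain valid with $|V_k|$ and $w(m)$ in place of $V_k$
and $1/d(m)$. Thus all the series converge absolutely, and they are
analytic in $z$ and in any parameters on which $v$ depends linearly.

The next lemma is a variant of the formulas in \cite{DM13}. We prove
it because we need uniformity and singular potentials. Let
$B_n^\pm=\max\{|\beta_n^\pm(z)|:|z|\le n^{3/4}\}$.

\begin{Lemma}\label{triangle}
For $v\in\mathcal B_n(t)$, the function $D_n$ has exactly two zeros
$z_n^\pm$ in $|z|<n/4$. They are $O(\sqrt n)$, and uniformly in $v$
\begin{equation}\label{gap}
\gamma_n^2=4\beta_n^+(0)\beta_n^-(0)+o(B_n^+B_n^-).
\end{equation}
For each $v\in W_\infty(\Omega)$,
\begin{equation}\label{dev}
\delta_n=-\tfrac12\big(\beta_n^+(0)+\beta_n^-(0)\big)+o(B_n^++B_n^-).
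\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{norms} and Rouch\'e's theorem, $D_n$ has two zeros in
$|z|<n/4$, and $z=\alpha_n(z)$ has a root $z_0=O(\log n)$. Also
$B_n^\pm=O(\sqrt n)$. For $z=O(\sqrt n)$, Cauchy's estimates give
$$z-\alpha_n(z)=(z-z_0)(1+o(1)),\qquad
\beta_n^\pm(z)=\beta_n^\pm(0)+o(B_n^\pm).$$
With $H=(B_n^+B_n^-)^{1/2}$ and $|u|\le2$, it follows that
$$D_n(z_0+Hu)=H^2u^2-\beta_n^+(0)\beta_n^-(0)+o(H^2).$$
By Rouch\'e's theorem the zeros are
$z_0\pm(\beta_n^+(0)\beta_n^-(0))^{1/2}+o(H)$; if $H=0$, both equal
$z_0$. This proves \eqref{gap}, and shows that $z_n^*=z_0+o(H)$.

For \eqref{dev}, let $y=\sum_my_me^{i(2m-n)x}$ and consider the system
$$d(m)y_m-\sum_lV_{m-l}y_l=\chi\quad(m\in\mathbb Z),\qquad\sum_my_m=0,$$
with an unknown constant $\chi$. It says that $(n^2+z-L)y$ is a
multiple of a Dirac comb on $\pi\mathbb Z$, and that $y(0)=y(\pi)=0$.
So a nonzero solution $y\in H^1_{loc}$ is a Dirichlet eigenfunction.

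The equations with $m\in\mathbb Z_n$ are solved by
$y_m=\kappa_m\tilde y_m$, where
$$\tilde y=(1-M)^{-1}(y_0f_0+y_nf_n+\chi\kappa)\in\ell^2,$$
and then $y\in H^1_{loc}$. Since $\|\kappa\|^2=O(n^{-1}\log n)$, the
three remaining equations for $(y_0,y_n,\chi)$ have the analytic
matrix
$$\begin{pmatrix}z-\alpha_n&-\beta_n^-&-1+o(1)\\
-\beta_n^+&z-\alpha_n&-1+o(1)\\
1+o(1)&1+o(1)&O(n^{-1}\log n)\end{pmatrix}.$$
Put $B=B_n^++B_n^-$. For $z=z_0+Bu$, $|u|\le2$, its determinant is
$2Bu+\beta_n^+(0)+\beta_n^-(0)+o(B)$. Hence it vanishes at a point
$z_0-\frac12(\beta_n^+(0)+\beta_n^-(0))+o(B)$. By Lemma~\ref{basic}
this point is $\mu_n-n^2$.
\end{proof}

By contour integration of $z^jD_n'/D_n$, the quantity $\gamma_n^2$ is
analytic in the same parameters as $\beta_n^\pm$. Dominated convergence
gives the following property.

\smallskip
(S) \emph{Fix $t$ and a large $n$. Within the ball
$\|v\|_\Omega\le t$, changing the coefficients $V_k$, $|k|>K$, alters
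$\beta_n^\pm(z)$ and $\gamma_n^2$ by amounts that tend to $0$ uniformly
as $K\to\infty$.}

\section{Main results}

\begin{Theorem}\label{est}
For every weight $\Omega$ and every $t>0$ there is $C$ such that, for
large $n$,
$$|\beta_n^\pm(v;z)-V(\pm2n)|\le C\,\Theta_n(8t)\qquad
\text{if }\ \|v\|_\Omega\le t,\ |z|\le n.$$
\end{Theorem}

\begin{proof}
It suffices to treat $\beta_n^+$, and after rescaling $\Omega$ we may
take $t=1$. We replace $V_k$ by $A_k$ and $1/d(m)$ by $w(m)$. The
two-step walks then contribute $\sum_ka_ka_{n-k}=O(\theta_n)$. Call a
step $k$ \emph{long} if $|k|\ge n$, and put
$$\eta=\max_{|k|<n}A_k\cdot\sum_mw(m)=o(\varepsilon_n).$$

\emph{Step 1. Walks with $r\ge3$ steps, at least one of them long.}
Let $M^L,f^L_0,g^L_n$ be the parts of $M,f_0,g_n$ formed by long steps.
By \eqref{HS} and \eqref{elem},
$$\|M^L\|\le C\varepsilon_n\sqrt{\theta_n},\qquad
\|f_0^L\|^2=\|g_n^L\|^2\le C(na_n^2\log n+\tau_n)\le C\theta_n\log n.$$
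Hence the $r$-step walks with two or more long steps contribute at most
\begin{equation}\label{long}
Cr^2\theta_n\log n\,(C\varepsilon_n)^{r-2}.
\end{equation}

If there is exactly one long step, its length is at most $rn$, so its
factor is at most $rna_n$. Fix its position and sum over the $r-1$
inner vertices, proceeding from the long step outward. Each summation
gives a factor at most $\eta$. The last one, over a vertex joined to
$0$ or $n$ by a short step, gives at most
$$\sum_{0<|m|<n}\frac{a_m}{n-m}\le C\,\frac{s_n\log n}n.$$
By \eqref{elem} we again obtain \eqref{long}. The sum of \eqref{long}
over $r\ge3$ is $o(\theta_n)$.

\emph{Step 2. Walks without long steps.} Let $p_1<\dots<p_{\ell-1}$ be
the \emph{records} of a walk, that is, its vertices in $(0,n)$ that
exceed all earlier vertices. Put $p_0=0$, $p_\ell=n$. The records cut
the walk into $\ell$ pieces. The $i$-th piece stays at or below
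$p_{i-1}$ until it jumps to a point $\ge p_i$. So it contains a step of
length at least $k=p_i-p_{i-1}$. In particular $\ell\ge2$.

Put $A_k^*=\max_{k\le l<n}A_l$ for $1\le k<n$. A piece with one step
has the factor $A_k$. The pieces with $j\ge1$ intermediate vertices
contribute at most $\eta^jA_k^*$ in total. Thus all the walks in
question contribute at most $P_n[4(A+2\eta A^*)]$. By
Lemma~\ref{incr}(a) this is at most $n^2[\zeta^n]e^{X+Y}$, where
$$X=\frac4n\sum_{k=1}^{n-1}a_k\zeta^k,\qquad
Y=\frac4n\sum_{k=1}^{n-1}b_k\zeta^k,\qquad b_k=\frac{2\eta A_k^*}k.$$
Since $n^2[\zeta^n]e^{2X}=T_n(8)$, it remains to prove that
\begin{equation}\label{compare}
[\zeta^n]e^{X+Y}\le[\zeta^n]e^{2X}.
\end{equation}

\emph{Step 3.} For $0\le u\le1$ let $Z=(2-u)X+uY=\sum Z_k\zeta^k$ and
$e^Z=\sum G_m\zeta^m$. The $Z_k$, $k\ge1$, are nonincreasing, so
$Z\preceq Z_1\zeta+\zeta Z$. Multiplying by $Z^{r-1}/r!$ and summing
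over $r\ge1$, we get
$$G_m\le(1+Z_1)G_{m-1},\qquad m\ge2.$$
As $A_1^*=o(\sqrt n)$, we have $Z_1=o(n^{-1}\log n)$. Therefore
$G_{m'}\le n^{1/4}G_m$ whenever $1\le m\le m'\le n$.

By monotonicity, $A_k^*\le ka_k+\sum_{k<j<n}a_j$. Consequently
$$\sum_{k=1}^{n-1}b_kG_{n-k}\le2\eta\big(1+n^{1/4}(1+\log n)\big)
\sum_{j=1}^{n-1}a_jG_{n-j}\le\sum_{j=1}^{n-1}a_jG_{n-j}$$
for large $n$. This means that
$\frac d{du}[\zeta^n]e^Z=[\zeta^n](Y-X)e^Z\le0$, which proves
\eqref{compare}.
\end{proof}

Let $\Lambda$ be an infinite set of even, or of odd, positive integers,
and let
$$0<\rho_n=O(1/\Omega(2n)),\qquad n\in\Lambda.$$
(Along indices where $\rho_n\Omega(2n)\to\infty$, no potential in
$W_\infty(\Omega)$ could satisfy the lower bound below.) A pair
$(v,\Delta)$ is \emph{admissible} if $v\in W_\infty(\Omega)$, the set
$\Delta\subset\Lambda$ is infinite, and for some $c>0$
$$|V(\pm2n)|\ge c\rho_n\quad\text{for all large }n\in\Delta.$$
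We consider four properties of such a pair, as $n\to\infty$ in
$\Delta$.

\begin{itemize}
\item[(B)] $\beta_n^\pm(z)\sim V(\pm2n)$ uniformly for $|z|\le n$.
\item[(G)] $(\lambda_n^+-\lambda_n^-)^2\sim4V(-2n)V(2n)$.
\item[(D)] $\delta_n=-\frac12(V(-2n)+V(2n))+o(|V(-2n)|+|V(2n)|)$.
\item[(R)] The normalized eigenfunctions belonging to the simple
eigenvalues $\lambda_n^\pm$, $n\in\Delta$, form a Riesz basis in their
closed span if and only if $|V(-2n)|\asymp|V(2n)|$.
\end{itemize}
Properties (G) and (D) imply the formulas of \cite[Section 4]{DM14}
for $\mu_n-\lambda_n^\pm$ as well.

\begin{Theorem}\label{main}
Let $\Omega$ be any weight. Each of (B), (G), (D), (R) holds for all
admissible pairs if and only if
\begin{equation}\label{star}
\Theta_n(t)=o(\rho_n),\quad n\in\Lambda,\qquad\text{for every }t>0.
\end{equation}
If \eqref{star} fails, there is an admissible pair with
$V(-2n)=-V(2n)$ on $\Delta$ for which all four properties fail. The
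corresponding (periodic or antiperiodic) root function system contains
no Riesz basis.
\end{Theorem}

\begin{Corollary}\label{clean}
Let $\Omega$ be any weight and $0<\rho_n=O(1/\Omega(2n))$,
$n\in\mathbb N$. Each of (B), (G), (D), (R) holds for all admissible
pairs of both parities if and only if $\theta_n=o(\rho_n)$.
\end{Corollary}

\begin{proof}
Condition \eqref{star} implies $\theta_n=o(\rho_n)$. Conversely,
$\theta_n=o(\rho_n)$ gives $c_2(n)=O(A_n)$, so Lemma~\ref{quad} yields
\eqref{star}.
\end{proof}

Sufficiency in Theorem~\ref{main} will follow at once from
Theorem~\ref{est}. For necessity we need a lemma and two constructions.

\begin{Lemma}\label{almost}
Let $0\le U_k\le CA_k$ for $k\in\mathbb Z$, and $U_k\ge cA_k$ for
$k\ge1$. Suppose that either (i) $U_k=0$ for $k<-K$, or
(ii) $\sum|k|U_k<\infty$. If $|V_k|\le U_k$, then uniformly for
$|z|\le n^{3/4}$
$$R_n^+(z)=P_n[V]+o(P_n[U])+O(a_n).$$
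In case (i) we also have $R_n^-(z)=o(P_n[U])$.
\end{Lemma}

\begin{proof}
For every $q$ and large $n$ there is an increasing walk with all steps
in $[q,2q]$. It contributes at least $n^{-3n/q}$ to $P_n[U]$. So
\begin{equation}\label{low}
P_n[U]\ge n^{-\epsilon n}\quad\text{for every }\epsilon>0
\text{ and large }n.
\end{equation}
Next,
\begin{equation}\label{exc}
\sum_{k_1+\dots+k_j\le0}(1+|k_1+\dots+k_j|)\,U_{k_1}\cdots U_{k_j}\le C^j.
\end{equation}
Indeed, the first factor is at most $\prod2^{-k_i}$, which suffices in
case (i), and at most $\prod(1+|k_i|)$, which suffices in case (ii).

By \eqref{w}, for distinct points $m_i\in(0,n)$ the product
$\prod d(m_i)^{-1}$ is $1+O(n^{-1/4}\log n)$ times its value at $z=0$.
So the increasing walks with at least two steps contribute
$P_n[V]+o(P_n[U])$.

Cut every other walk at its records, as in the proof of
Theorem~\ref{est}. A piece that advances by $k$ consists of $j\ge0$
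steps with sum $-u\le0$, one step $k+u+u'$, and $j'\ge0$ steps with sum
$-u'\le0$. By monotonicity of $a_k$,
$$U_{k+u+u'}\le C(1+u)(1+u')U_k.$$
By \eqref{w} and \eqref{exc}, the pieces with $j+j'\ge1$ contribute at
most $CU_k/n$. So the walks that are not increasing contribute at most
$$\frac{CU_n}n+2\sum_{\ell=2}^n\big((1+C/n)^\ell-1\big)F_\ell[U].$$
The first term is $O(a_n)$. The terms with $\ell\le\epsilon n$ give at
most $2(e^{C\epsilon}-1)P_n[U]$. The others give $o(P_n[U])$ by
\eqref{low}, because $F_\ell[U]\le n^2(Cs_n/n)^\ell\le n^{2-\ell/2}$.
Letting $\epsilon\to0$ proves the first claim.

In case (i), a walk from $n$ to $0$ with nonzero contribution has at
least $n/K$ steps. By \eqref{exc},
$|R_n^-|\le\sum_{j\ge n/K}C^j(2/n)^{j-1}$, which is $o(P_n[U])$ by
\eqref{low}.
\end{proof}

Both constructions produce potentials $v^0,v^1,\dots$ in a fixed ball
of $W_\infty(\Omega)$, where $v^j$ differs from $v^{j-1}$ only in
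$V_{\pm n_j}$. By (S), strict inequalities for $\beta_{n_j}^\pm$ and
$\gamma_{n_j}^2$ obtained at step $j$ persist for the limit potential
$v$, provided $n_{j+1}$ is large enough. We always choose it so, and we
put $\Delta=\{n_j\}$ and $v_\pm=\sum_{k\ge1}A_ke^{\pm2ikx}$.

\begin{Proposition}\label{cancel}
Suppose that, along $\Lambda$, we have $0<\sigma_n=O(A_n)$ and
$\Theta_n(t)=O(\sigma_n)$ for every $t$, but
$\Theta_n(t_0)\ne o(\sigma_n)$ for some $t_0$. Then there are
$v\in W_\infty(\Omega)$ and an infinite $\Delta\subset\Lambda$ such
that $|V_{\pm k}|=A_k$ for $k\in\mathbb N\setminus\Delta$, and for
$n\in\Delta$, $|z|\le n^{3/4}$,
$$V_{-n}=-V_n,\quad|V_n|\asymp|\beta_n^-(z)|\asymp\sigma_n,\quad
\beta_n^+(z)=o(\sigma_n),\quad\gamma_n\ne0.$$
\end{Proposition}

\begin{proof}
\emph{Step 1.} Pass to a subsequence on which
$\Theta_n(t_0)\ge c\sigma_n$, and put
$\phi_n^\pm(v)=R_n^\pm(v;0)/\sigma_n$. By Theorem~\ref{est}, these
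functions are uniformly bounded on each ball for large $n$. By Cauchy's
estimate,
$$R_n^\pm(v;z)/\sigma_n=\phi_n^\pm(v)+o(1),\qquad|z|\le n^{3/4}.$$
Let $E$ be the linear span of $v_+$, $v_-$ and the $e^{2ikx}$,
$k\ne0$. By Montel's theorem and a diagonal argument, we may assume
that $\phi_n^\pm\to\phi^\pm$ locally uniformly on every
finite-dimensional subspace of $E$. The limits are entire on these
subspaces and bounded on the balls of $E$.

Put $h^\pm(\xi_1,\xi_2)=\phi^\pm(\xi_1v_++\xi_2v_-)$. Then
$$h^-(\xi_1,0)=0,\qquad h^+(\xi_1,0)=\lim P_n[\xi_1A]/\sigma_n,$$
and the coefficient of $\xi_1\xi_2$ in each of $h^\pm$ is
$-\frac12\lim\sigma_n^{-1}\sum_{k\ge1}a_ka_{n+k}$. By
Lemma~\ref{incr}(a) and \eqref{elem},
$$P_n[4t_0A]+\sum_{k\ge1}a_ka_{n+k}\ge\Theta_n(t_0)\ge c\sigma_n.$$
So none of $h^+$, $h^-$, $h^++h^-$ vanishes identically; here we use
$h^-(\xi_1,\xi_2)=h^+(\xi_2,\xi_1)$. Hence all three are nonzero at
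some point with $|\xi_1|=|\xi_2|=1$. Let $v^0$ be the corresponding
potential.

\emph{Step 2.} We claim that for fixed $v\in E$ and $t>0$,
\begin{equation}\label{weak}
\sup_{|u_{\pm k}|\le t}\big|\phi^\pm\big(v+A_k(u_ke^{2ikx}
+u_{-k}e^{-2ikx})\big)-\phi^\pm(v)\big|\to0,\quad k\to\infty.
\end{equation}
This is a form of the classical weak continuity of polynomials on
$c_0$. To prove it, note that
$\phi^\pm(v+\sum_{0<|k|\le K}u_kA_ke^{2ikx})$ is bounded on the
polydisc of radius $2t$, independently of $K$. By Parseval's identity,
its Taylor coefficients $e_\nu$ satisfy
$\sum|e_\nu|^2(2t)^{2|\nu|}\le C$. The nonconstant monomials in
$u_k,u_{-k}$ alone form disjoint families for different $k\ge1$, so
their share of this sum tends to $0$. The Cauchy--Schwarz inequality
gives \eqref{weak}.

\emph{Step 3.} Let
$2b=\min\{|\phi^+(v^0)|,|\phi^+(v^0)+\phi^-(v^0)|\}$. Suppose that
$v^{j-1}$ is constructed and
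$|\phi^\pm(v^{j-1})-\phi^\pm(v^0)|<b/4$. For a large $n$ in our
subsequence, define $v^j$ by setting
$$V_n=-V_{-n}=\Big(\frac b{4j}-\phi^+(v^{j-1})\Big)\sigma_n.$$
Then $b\sigma_n\le|V_n|\le C\sigma_n$ with $C$ independent of $j$, so
we stay in a fixed ball. By \eqref{insens} and \eqref{elem}, this
changes $R_n^\pm$ by $o(a_ns_n)=o(\sigma_n)$. Hence, as $n\to\infty$,
$$\frac{\beta_n^+(z)}{\sigma_n}\to\frac b{4j},\qquad
\frac{\beta_n^-(z)}{\sigma_n}\to\phi^+(v^{j-1})+\phi^-(v^{j-1})-\frac b{4j}$$
uniformly for $|z|\le n^{3/4}$. The second limit has modulus between
$b$ and a constant independent of $j$. By \eqref{gap},
$\gamma_n\ne0$ for large $n$.

Choose $n=n_j$ so large that $\gamma_n\ne0$, both ratios are within
$b/(8j)$ of their limits, and
$|\phi^\pm(v^j)-\phi^\pm(v^{j-1})|<2^{-j-2}b$. The last requirement can
be met by \eqref{weak}, and it allows the induction to continue. The
limit potential has the stated properties.
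\end{proof}

\begin{Proposition}\label{large}
Suppose that $a_n\le\rho_n=O(A_n)$ and that $T_n(t)/\rho_n$ is
unbounded on $\Lambda$ for some $t$. Then there are
$v\in W_\infty(\Omega)$, an infinite $\Delta\subset\Lambda$ and numbers
$\Pi_n$ with $\Pi_n/\rho_n\to\infty$ such that, for $n\in\Delta$ and
$|z|\le n^{3/4}$,
$$V_n=-V_{-n}\in[\rho_n,2\rho_n],\quad\beta_n^+(z)\sim\Pi_n,\quad
\beta_n^-(z)=o(\Pi_n),\quad|\gamma_n|^2>\Pi_n\rho_n.$$
\end{Proposition}

\begin{proof}
We may assume that $t\ge1$, $\rho_n\le tA_n$, and
$T_n(t)/\rho_n\to\infty$ along $\Lambda$. Start with $v^0=4tv_+$.

Suppose that $v^{j-1}$ has $V_k>0$ for $k>0$, $V_k=4tA_k$ for large
$k$, and only finitely many nonzero $V_k$ with $k<0$. Let
$\Pi_n=P_n[V]$ for this potential. By Lemma~\ref{incr}(b),
$\Pi_n\ge c_jT_n(t)$. So $\Pi_n/\rho_n\to\infty$, and
$a_ns_n=O(\Pi_n)$ by \eqref{elem}. Lemma~\ref{almost} with $U=|V|$
gives $R_n^+(z)\sim\Pi_n$ and $R_n^-(z)=o(\Pi_n)$. In particular
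$\Pi_n=O(\log n)$.

Now replace $V_{\pm n}$ by $\pm\xi$, where $|\xi|\le\Pi_n$. The
potential stays in $\mathcal B_n(4t)$, and by \eqref{insens} the
functions $R_n^\pm$ change by $o(\Pi_n)$. Thus, uniformly in $\xi$ and
$|z|\le n^{3/4}$,
$$\beta_n^+(z)=\Pi_n+\xi+o(\Pi_n),\qquad\beta_n^-(z)=-\xi+o(\Pi_n).$$
By \eqref{gap}, $\gamma_n^2=-4\xi(\Pi_n+\xi)+o(\Pi_n^2)$. Cauchy's
estimate shows that $d\gamma_n^2/d\xi\sim-4\Pi_n$ for
$|\xi|\le2\rho_n$. Therefore $|\gamma_n|^2>\Pi_n\rho_n$ for at least
one of the values $\xi=\rho_n$, $\xi=2\rho_n$.

Define $v^j$ with that value, taking $n=n_j$ so large that the relative
errors above and $\rho_n/\Pi_n$ are less than $1/j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If \eqref{star} holds, Theorem~\ref{est} gives (B). Then
Lemma~\ref{triangle} gives (G) and (D), and Criterion~\ref{crit}
gives (R).

Suppose that \eqref{star} fails. Since $ca_n\le\Theta_n(t)$ and
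$a_n\le A_n$, we may replace $\rho_n$ by $\rho_n+a_n$. There are three
cases.

\emph{Case 1. $T_n(t)/\rho_n$ is unbounded on $\Lambda$ for some $t$.}
Apply Proposition~\ref{large}.

\emph{Case 2. $\Theta_n(t)=O(\rho_n)$ for every $t$.} Apply
Proposition~\ref{cancel} with $\sigma_n=\rho_n$.

\emph{Case 3. $T_n(t)=O(\rho_n)$ for every $t$, but $\tau_n/\rho_n$ is
unbounded.} We enlarge the weight. Choose $n_j\in\Lambda$ and
$0<e_j<a_{n_j}$ inductively so that $\tau_{n_j}>\rho_{n_j}$ and
$$\sum_{k>n_j}\min(a_k,e_j)^2=\rho_{n_j},\qquad a_{n_{j+1}}\le e_j,
\qquad\tau_{n_{j+1}}\le\rho_{n_j}/2.$$
Put $a'_k=\min(a_k,e_j)$ for $n_j<k\le n_{j+1}$, and $a'_k=a_k$ for
$k\le n_1$. This defines a weight $\Omega'\ge\Omega$ with
$a'_{n_j}=a_{n_j}$ and $\rho_{n_j}/2\le\tau'_{n_j}\le\rho_{n_j}$. So
$\Omega'$ falls under Case~2 on $\{n_j\}$, and
$W_\infty(\Omega')\subset W_\infty(\Omega)$.

In every case we get an admissible pair with $V_{-n}=-V_n$ and
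$\gamma_n\ne0$ on $\Delta$, and the ratio
$|\beta_n^+(z_n^*)/\beta_n^-(z_n^*)|$ tends to $0$ or $\infty$. By
Criterion~\ref{crit}, (R) fails and the root functions contain no Riesz
basis. Clearly (B) fails. The ratio $|\gamma_n/V_n|$ tends to $\infty$
in Case~1, and to $0$ in the other cases by \eqref{gap}, so (G) fails.
Finally, (D) would mean that $\delta_n=o(|V_n|)$, whereas \eqref{dev}
gives $|\delta_n|\ge c|V_n|$.
\end{proof}

We now require the lower bound on all of $\Lambda$. When $\Lambda$ is
the set of all even or all odd numbers, part (b) below is a statement
about the entire root function system.

\begin{Theorem}\label{fixed}
(a) For every weight, (G) holds for all admissible pairs of the form
$(v,\Lambda)$ if and only if \eqref{star} holds.

(b) Suppose that the sequence $\theta_n\Omega(2n)$, $n\in\mathbb N$, is
bounded or tends to infinity. Then (R) holds for all admissible pairs
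$(v,\Lambda)$ if and only if $\theta_n=o(\rho_n)$, $n\in\Lambda$.
\end{Theorem}

\begin{proof}
(a) We go through the three cases above. In Case~2 the pair
$(v,\Lambda)$ is already admissible.

In Case~1, add the following to step $j$ of Proposition~\ref{large}.
By (S), choose $K_j>n_j$ so that changes beyond $K_j$ alter
$\gamma_{n_j}^2$ by less than $\Pi_{n_j}\rho_{n_j}/2$. Let $K_0=0$.
Replace the zero coefficients $V_{-k}$ with $K_{j-1}<k\le K_j$,
$k\ne n_j$, by $uA_k$. By the maximum principle, some $u$ with $|u|=1$
preserves the inequality $|\gamma_{n_j}|^2>\Pi_{n_j}\rho_{n_j}$. Then
take $n_{j+1}>K_j$. In the limit, $(v,\Lambda)$ is admissible and (G)
fails.

In Case~3, pass to a subsequence on which $\tau_n/\rho_n\to\infty$ and
either $\tau_n=O(A_n)$ or $\tau_n/A_n\to\infty$. In the first situation
use Proposition~\ref{cancel} with $\sigma_n=\tau_n$. In the second, use
only Step~1 of its proof, which does not need $\sigma_n=O(A_n)$. The
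potential $v^0$ has $|V_k|=A_k$ for all $k$, while \eqref{gap} gives
$|\gamma_n|\asymp\tau_n$ along a subsequence.

(b) Let $\theta_n=O(A_n)$. Then $\Theta_n(t)\asymp\theta_n$ by
Lemma~\ref{quad}, and sufficiency follows from Theorem~\ref{main}. If
$\theta_n\ge c\rho_n$ on an infinite subset of $\Lambda$, apply
Proposition~\ref{cancel} on that subset with $\sigma_n=\theta_n$.

Now let $\theta_n/A_n\to\infty$. We show that (R) fails for
$v=2v_++v_-$. For large $n$,
$$na_n\le\theta_n\le2s_na_{\lceil n/2\rceil}+\tau_n.$$
Since $\theta_n$ is bounded, $a_n=O(1/n)$. The same inequality improves
$a_n=O(n^{-p})$, $p\ge1$, to $a_n=O(n^{-p-1/2})$. So $a_n$ decays
faster than any power. It follows that $\tau_n=o(a_n)$ and
$c_2(n)/A_n\to\infty$.

Fix $r\ge2$. Among $r$ numbers with sum $n$, one is at least $n/r$, so
$$c_{r+1}(n)\ge\sum_{m\ge n/r}c_2(m)c_{r-1}(n-m)\ge
\frac{n\,c_r(n)}{r^2}\inf_{m\ge n/r}\frac{c_2(m)}{A_m}.$$
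By Lemma~\ref{incr}(a), $F_r[A]=o(P_n[A])$ for each fixed $r\ge1$.
Hence $P_n[2A]/P_n[A]\to\infty$. Lemma~\ref{almost}, applied to $v(x)$
and $v(-x)$, gives $\beta_n^+(z)\sim P_n[2A]$ and
$\beta_n^-(z)\sim P_n[A]$ for $|z|\le n^{3/4}$. By \eqref{gap},
$\gamma_n\ne0$ for large $n$. By Criterion~\ref{crit} there is no Riesz
basis, although $V_n=2V_{-n}$.
\end{proof}

\section{Examples}

1. If $\Omega$ is nondecreasing, then $\tau_n\le A_n^2/n=O(c_2(n))$,
and therefore
$$\theta_n\asymp\frac1n\sum_{1\le k\le n/2}
\frac1{k\,\Omega(2k)\,\Omega(2n-2k)}.$$
For almost submultiplicative $\Omega$ this is
$O(\log n/(n\Omega(2n)))$, the first expression in \eqref{old}.

The second expression was obtained in \cite{DM14} for
$\Omega=\omega\tilde\Omega$, with both factors nondecreasing,
$\tilde\Omega$ almost submultiplicative, $\omega(2k)\le C\omega(k)$ and
$\sum1/(k\omega(k))<\infty$. For such weights the formula gives
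$\theta_n\asymp1/(n\Omega(2n))$. So that threshold cannot be lowered
along any subsequence, not even for the Riesz basis property of the
whole system.

If $\Omega$ is nondecreasing and $\Omega(2k)\le C\Omega(k)$, then
$\theta_n\asymp s_n/(n\Omega(2n))$. Among these weights, the factor
$\log n$ in \eqref{old} is exact only for the bounded ones.

\medskip
2. The table lists some thresholds. Finitely many values of $\Omega$
are adjusted, if necessary, to make $a_k$ monotone.
$$\begin{array}{l|l}
\Omega(k)&\text{order of }\theta_n\Omega(2n)\\ \hline
|k|^{-s},\ 0<s<1/2&n^{s-1}\\
1&n^{-1}\log n\\
\log(e|k|)&n^{-1}\log\log n\\
|k|^s,\ s>0&n^{-1}\\
e^{c|k|},\ c>0&n^{-1}\log n\\
e^{c|k|}|k|^{-s},\ c,s>0&n^{s-1}
\end{array}$$
The weights in the last line are not almost submultiplicative;
\cite{DM14} considers them for $s<1/2$. By Theorem~\ref{fixed}(b), all
potentials with $|V(k)|\asymp e^{-c|k|}|k|^s$ have the Riesz basis
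property if and only if $s<1$. The critical value $s=1$ corresponds to
a double pole on the boundary of the strip of analyticity.

\medskip
3. For $\Omega(k)=\exp(c|k|^p)$ with $p>1$, the middle term of $c_2(n)$
shows that $\theta_n\Omega(2n)\to\infty$. So no lower bound suffices.
For instance, by the proof of Theorem~\ref{fixed}(b), the potential
$$v(x)=\sum_{k\ge1}e^{-k^2}\big(2e^{2ikx}+e^{-2ikx}\big)$$
has no Riesz basis of periodic, or of antiperiodic, root functions.

\medskip
4. Suppose that $|V(k)|\Omega(k)\to0$. Then (B), (G), (D), (R) already
hold when $\Theta_n(t)=O(\rho_n)$ for every $t$. This extends the
parts (b) of the theorems in \cite[Section 4]{DM14}.

Indeed, $v\in W_\infty(\Omega')$, where $a'_k=e_ka_k$ and
$1\ge e_k\downarrow0$. Each term of $c_r(n)$ has an index at least
$n/r$, so
$$\Theta'_n(t)\le\max_r\big(2^{-r}e_{\lceil n/r\rceil}\big)T_n(2t)
+e_n^2\tau_n=o(\Theta_n(2t)).$$
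Now apply Theorem~\ref{est} to $\Omega'$.

\medskip
5. Finally, the assumption in Theorem~\ref{fixed}(b) cannot be dropped.

\begin{Example}\label{exotic}
There is a weight such that \eqref{star} fails for
$\Lambda=2\mathbb N$, $\rho_n=A_n$, and yet every admissible pair
$(v,\Lambda)$ has a Riesz basis of periodic root functions.
\end{Example}

\begin{proof}
Let $\psi(l)=(1+|l|)^{-13/4}$, so that $\psi*\psi\le C\psi$. Let $N$
run through a sequence $\mathcal N$ of large even numbers, each
exceeding the exponential of the previous one. For $m\ge1$ put
$$\tilde x_m=\psi(m)+N^{-1}\psi(m-N)+N^{-5/2}\psi(m-2N)\quad
\text{if }N/2\le m\le3N,$$
and $\tilde x_m=\psi(m)$ outside these intervals. Define $x_m$ in the
same way, but multiply the second term by $N^{-1/2}$ when $m>N$, and
omit the third when $m\ge2N$. Then
$x_m\le\tilde x_m\le Cm^{3/4}x_m$, and $x_{m+1}\le C_0x_m$ with some
$C_0>1$. So $a_m=C_0^{-m}x_m$ defines a weight, and $\tau_n=o(a_n)$.

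For $N/2\le m\le6N$, the earlier elements of $\mathcal N$ cost only a
factor $N^{o(1)}$, and
$$\tilde x*\tilde x(m)\le N^{o(1)}\big(\psi(m)+N^{-1}\psi(m-N)
+N^{-2}\psi(m-2N)+N^{-7/2}\big).$$
For the other $m$ we have $\tilde x*\tilde x(m)\le C\psi(m)$. Thus
$\tilde x*\tilde x(m)\le Cm^{3/5}\tilde x_m$, and by iteration
$c_r(n)\le(Cn^{3/5})^{r-1}n^{3/4}a_n$. So the terms of $T_n(t)$ with
$r\ge3$ add up to $O(n^{19/20}a_n)=o(A_n)$.

In $x*x(m)$, single out the products of two terms $N^{-1}\psi(k-N)$
with $k\le N$. The remaining products add up to at most
$m^{o(1)}\tilde x_m=o(mx_m)$. The selected ones give $0$ if $m>2N$, and
$O(N^{1/2}x_m)$ if $m<2N$. If $m=2N$ there is just one of them, equal
to $N^{-2}$, while $mx_m\asymp N^{-9/4}$.

Consequently $\Theta_n(t)=o(A_n)$ for $n\notin2\mathcal N$. For $n=2N$,
the term containing $a_N^2$ is much larger than $A_n$, and the rest of
$\Theta_n(t)$ is $o(A_n)$. In particular \eqref{star} fails.

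Let $(v,\Lambda)$ be admissible. For even $n\notin2\mathcal N$,
Theorem~\ref{est} gives $\beta_n^\pm\sim V_{\pm n}$. For $n=2N$,
Lemma~\ref{almost} gives $\beta_n^\pm\sim V_{\pm N}^2/(4N^2)$, because
$N$ is even and so $|V_{\pm N}|\asymp A_N$. In both cases
$|\beta_n^+(z_n^*)|\asymp|\beta_n^-(z_n^*)|$, and Criterion~\ref{crit}
applies.
\end{proof}

\end{document}
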